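\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Field-induced first-order metal-insulator transition in a model
organic conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zeeman energy drives a first-order transition from a
metal to an insulator in the strongly coupled spin-1/2 Falicov-Kimball
model in two and three dimensions. The transition persists at nonzero
temperature, needs no nesting, and is located up to an exponentially
small error. The proof also establishes the positive-temperature
transition conjectured by Freericks, Lieb, and Ueltschi. We show where
the model agrees and disagrees with data on the $\tau$-phase organic
conductors.
\end{abstract}

\maketitle

A magnetic field usually destabilizes a low-dimensional metal through
the orbital motion of its electrons, so that the threshold depends
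strongly on field direction. The $\tau$-phase organic conductors are an
exception. Brooks \emph{et al.} \cite{brooks} found that they become
bulk insulators above about 36~T, at a hysteretic threshold $B_{th}$
which rises with temperature and is nearly isotropic. Graf \emph{et
al.} \cite{graf} then observed a gap and a strong pressure dependence,
and proposed a switch between two molecular configurations. Neither
study gave a microscopic theory. Here we examine a short-range
Hamiltonian in which a transition of this kind can be derived without a
mean-field approximation.

The main result is a proof that a narrow half-filled band, whose
carriers can trap themselves, is converted by a field into a
spin-polarized insulator through a true first-order transition at all
sufficiently low temperatures. No interaction between the traps is
assumed: the Fermi sea supplies the surface tension which makes them
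switch together. To our knowledge this is the first proof of a
first-order metal-insulator transition in the Falicov-Kimball model in
finite dimension at $T>0$. Its application to the $\tau$ phase is a
hypothesis, which we test against published data after the proof.

The $\tau$-phase salts have the composition
$D_2(\mathrm{Au}X_2)_{1+y}$ with $y\approx0.75$ \cite{brooks}, which
leaves one conduction electron for every four cells of a layer. We
represent each such group of cells by a site $x$ in a cube
$V\subset\mathbb Z^d$, with $d=2$ or $3$. A site is either in its
normal conformation ($s_x=0$), or in a distorted one ($s_x=1$) which
binds one electron of spin $S_x=\pm1$ at total energy $\epsilon_f$.
This gives the spin-1/2 Falicov-Kimball model \cite{fk},
\begin{align}
H={}&\sum_{x,y,\sigma}K_{xy}c^\dagger_{x\sigma}c_{y\sigma}
+\sum_x s_x(\epsilon_f+Un_x)\nonumber\\
&-h\sum_x(n_{x\uparrow}-n_{x\downarrow}+s_xS_x),
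\label{H}
\end{align}
with $h=\mu_BB$ and $\sum_x(n_x+s_x)=|V|$. The hopping is
$K_{xy}=t_{x-y}e^{ib\cdot(x\times y)/2}$, where $b$ is the flux per
plaquette in units of $\hbar/e$. The amplitudes $t_r=t_{-r}$ are real
and have finite range $R$, with $t_0=0$. We set $\sum_r|t_r|=k_B=1$,
so that $\|K\|\le1$, and write $\beta=1/T$.

At $b=0$ the band $\varepsilon(k)$ has width $W$. We require only that,
for $E$ inside the band, no shift $q\ne0$ of the Brillouin zone maps the
Fermi sea $\{\varepsilon<E\}$ onto itself, up to sets of measure zero.
Nearest-neighbor hopping satisfies this, since the integral of each
$e^{ik_j}$ over the sea is nonzero. Nesting is neither required nor
excluded.

Let $f_M(h,T,b)$ and $m_M=-\partial_hf_M$ be the free energy and spin
polarization per site of the free half-filled band. The fully trapped
state has
\begin{equation}
f_I=\epsilon_f-T\ln(2\cosh\beta h).
\end{equation}
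At $T=b=0$ we have $m_M<1$ for $h<W/2$, so $f_M+h$ increases strictly
to the value $0$ at $h=W/2$. We take any $\epsilon_f$ with
$f_M(0,0,0)<\epsilon_f<0$. Then $f_M$ and $f_I$ cross at a single field
$h_0\in(0,W/2)$. Fix $h_1\in(h_0,W/2)$. Below, $f$, $m$, and $p$ are
the exact free energy, polarization, and trapped fraction of
Eq.~(\ref{H}), and $\delta=e^{-c\beta}$. The positive constants $c$ and
$C$ may change from line to line, but do not depend on $T$, $b$, $V$,
or $s$.

We prove that there are $U_0,b_0,a>0$, and for each $U\ge U_0$ a
$T_0>0$, with the following properties. For $|b|\le b_0$ and
$T\le T_0$, the equation $f_M=f_I$ has one root $h_{th}(T,b)$ in
$[0,h_1]$, and
\begin{equation}
|h_{th}(T,b)-h_{th}(T,0)|\le C|b|.
\label{angle}
\end{equation}

(i) At $T=0$ and $h<h_{th}$, the ground state has $p\to0$ as
$|V|\to\infty$, and the energy density of the free band. For every
$h>h_{th}$ the ground state is unique, has $p=m=1$, and lies below all
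other states by at least $\min(2h,2da)$.

(ii) For $T>0$ and $0\le h\le h_1$,
\begin{equation}
f=\min(f_M,f_I)+O(\delta).
\label{free}
\end{equation}
Outside an interval of width $O(\delta)$ around $h_{th}$, the pair
$(p,m)$ is $(0,m_M)+O(\delta)$ below the threshold and
$(1,1)+O(\delta)$ above it.

(iii) The change is a phase transition. At $T>0$, every field sweep
through this interval meets a coexistence surface, on which a first
derivative of the grand potential is discontinuous. The two coexisting
phases have $p=O(\delta)$ and $p=1-O(\delta)$.

(iv) Above the interval, the Kubo conductivity integrated over all
frequencies is $O(\delta)$. Below it, for $b=0$, this integral tends to
the Drude weight of the free band as $T\to0$, and all but $O(\delta)$
of it lies at frequencies $O(\delta)$.

The argument is entirely analytic. We first bound the surface energy of
the Fermi sea for domains of any shape. We then divide the lattice into
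blocks much larger than the thermal length $\sim\beta$. The long-range
forces carried by the gapless electrons decay from block to block,
while a defect, whose Boltzmann factor is $e^{-\beta a}$, is still rare
within a block. This makes Pirogov-Sinai theory applicable.

To obtain the surface energy, let $\Lambda$ be a finite set of sites,
$P$ the projector onto it, and $|\partial\Lambda|$ the number of
nearest-neighbor bonds of $\mathbb Z^d$ leaving it. On the infinite
lattice, split $A=K-E=A_+-A_-$ into positive and negative parts. Let
$\Pi_-$ project onto the negative eigenvalues of $PAP$, and put
$\Pi_+=P-\Pi_-$. Since $\Tr(PAP)_-=-\Tr A\Pi_-$,
\begin{align}
D&\equiv\Tr PA_--\Tr(PAP)_-\nonumber\\
&=\Tr A_-\Pi_++\Tr A_+\Pi_-\ \ge0.
\label{D}
\end{align}
In the Hilbert-Schmidt norm, the triangle inequality gives
\begin{align*}
\|A_-^{1/2}PA_+^{1/2}\|_2\le{}&(\|A_+\|\Tr A_-\Pi_+)^{1/2}\\
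&+(\|A_-\|\Tr A_+\Pi_-)^{1/2}.
\end{align*}
For $|E|\le1$ we have $\|A_+\|+\|A_-\|\le2$, so by the Schwarz
inequality
\begin{equation}
2D\ge\Tr PA_-PA_+.
\label{pair}
\end{equation}

At $b=0$ the right side equals $\int|\hat\chi(q)|^2G(q)\,dq$. Here
$\chi$ is the indicator of $\Lambda$, zone integrals are normalized to
one, and
\[
G(q)=\int[\varepsilon(k)-E]_-\,[\varepsilon(k+q)-E]_+\,dk.
\]
This function is continuous in $q$ and $E$. It vanishes only if the
shifted sea lies within the original one, and hence coincides with it,
so $G(q)>0$ for $q\neq0$. Let $\lambda(q)=2\sum_j(1-\cos q_j)$, and let
$J$ be a closed interval inside the band. By compactness there is a
$g>0$ such that $G\ge g\lambda(\lambda-1)$ for $E\in J$ and
$\lambda\ge1$. For $\lambda<1$ the same inequality is trivial. Now
$\int|\hat\chi|^2\lambda=|\partial\Lambda|$. The lattice Laplacian
$\Delta\chi$ is integer valued, so
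\[
\int|\hat\chi|^2\lambda^2=\sum_x(\Delta\chi)_x^2
\ge\sum_x|(\Delta\chi)_x|=2|\partial\Lambda|.
\]
Therefore $\Tr PA_-PA_+\ge g|\partial\Lambda|$.

This bound survives a small flux, uniformly in $\Lambda$. A translation
acts on $K$ as a gauge transformation, so
$\Gamma_b(r)=\langle x|A_-|x+r\rangle\langle x+r|A_+|x\rangle$ is
independent of $x$. From $A_-A_+=0$ we get
\[
\Tr PA_-PA_+=-\sum_rN_r\,\Gamma_b(r),
\]
where $N_r$ counts the $x\in\Lambda$ with $x+r\notin\Lambda$. Following
a fixed lattice path from $x$ to $x+r$ shows that
$N_r\le|r|_1|\partial\Lambda|$. For Hermitian matrices and a function
$F$ with Lipschitz constant $L_F$, expansion in the two eigenbases
gives
\begin{equation}
\|F(K')-F(K)\|_2\le L_F\|K'-K\|_2.
\label{lip}
\end{equation}
Apply this in a large cube to $K'=e^{iq\cdot x}Ke^{-iq\cdot x}$, divide
by the volume, and let the volume grow. Dividing by $q^2$ and taking
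$q\to0$ along each axis, Fatou's lemma yields
$\sum_rr^2|\langle0|A_\pm|r\rangle|^2\le\sum_rr^2t_r^2$. Hence
$\sum_{|r|>L}|r|_1|\Gamma_b(r)|\le C/L$ for all $b$. Each $\Gamma_b(r)$
is continuous in $(b,E)$, because $A_\pm$ are uniform limits of
polynomials in $A$. It follows that
$\sum_r|r|_1|\Gamma_b(r)-\Gamma_0(r)|\le g/2$ for $E\in J$ and
$|b|\le b_0$, if $b_0$ is small. Then
\begin{equation}
D\ge\tfrac14g|\partial\Lambda|\qquad(E\in J).
\label{wall}
\end{equation}

We next include finite $U$ and $T$. At chemical potential $\mu$,
summing over the band electrons and the trapped spins leaves the grand
potential
\begin{align*}
\Omega_V(s)&=(f_I-\mu)\sum_xs_x+\Tr\phi(K_s),\\
\phi(\xi)&=-T\sum_\pm\ln\left[1+e^{-\beta(\xi-\mu\mp h)}\right],
\end{align*}
where $K_s$ is $K+Us$ restricted to $V$. The two uniform configurations
have, per site, $\omega_M=\langle0|\phi(K)|0\rangle$ and
$\omega_I=f_I-\mu+\langle0|\phi(K+U)|0\rangle$. Let
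$\Lambda=\{x\in V:s_x=0\}$, and let $Q$ project onto
$V\setminus\Lambda$. With $\zeta(E)=\langle0|(K-E)_-|0\rangle$, define
\[
D_E=|\Lambda|\zeta(E)+|V\setminus\Lambda|\zeta(E-U)-\Tr(K_s-E)_-.
\]
The off-diagonal part $PKQ+QKP$ has trace norm at most
$2dR|\partial\Lambda|$. Removing it and using Eq.~(\ref{D}) in both
diagonal parts gives $D_E\ge-2dR|\partial\Lambda|$ for every $E$.

For $E\in J$ we use instead
\[
PKQ+QKP\ge-(U-2)Q-\frac{PKQKP}{U-2}.
\]
The resulting lower bound on $K_s-E$ has the $Q$ part
$Q(K+2-E)Q\ge0$, and $\Tr PKQKP\le dR|\partial\Lambda|$. By
Eq.~(\ref{wall}), $D_E\ge g|\partial\Lambda|/8$ as soon as
$U\ge U_0=\max(6,2+8dR/g)$.

Let $\mu_M(h)$ be the chemical potential of the half-filled band at
$T=b=0$. For $h\le h_1$ both levels $\mu_M\pm h$ are inside the band.
We may therefore choose $\eta>0$ and $J$ so that $\mu\pm h$ is interior
to $J$ on the compact set
\[
\mathcal C=\{(\mu,h):0\le h\le h_1,\ |\mu-\mu_M(h)|\le\eta\}.
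\]
We have $\phi(\xi)=-\sum_\pm\int w(E-\mu\mp h)(\xi-E)_-\,dE$, with
$w(E)=\beta/[4\cosh^2(\beta E/2)]$. On $\mathcal C$, only $O(\delta)$
of this weight falls outside $J$. Integrating the two bounds on $D_E$
gives, for small $T\geq0$ and any $\epsilon_f$,
\begin{equation}
\Omega_V(s)\ge\omega_M|\Lambda|+\omega_I|V\setminus\Lambda|
+a|\partial\Lambda|,
\label{surface}
\end{equation}
with $a=g/16$.

The threshold can now be located. In a finite cube, the free energy of
the band is a minimum over one-body density matrices $0\le\gamma\le1$.
Multiply $\gamma_{xy}$ by
$\exp[\pm ib\cdot(x\times y)/2-|b||x-y|^2/4]$. This is a Gram matrix of
normalized Gaussian states, so the operation is positive, preserves the
identity and the trace, and cannot lower the entropy. Its phase
converts a trial state for zero flux into one for flux $b$, or the
reverse. Since $|\gamma_{xy}|\le1/2$ for $x\ne y$,
\begin{equation}
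|f_M(h,T,b)-f_M(h,T,0)|\le\tfrac14|b|\sum_r|t_r|r^2.
\label{flux}
\end{equation}
The same bound holds for $\omega_M$. Thus $f_M$ and $\omega_M$ converge
uniformly as $T,b\to0$. By concavity, $m_M$ stays bounded away from $1$
on $[0,h_1]$. Hence $f_M-f_I$ is negative for $h\le h_0/2$, has slope
at least $c$ on $[h_0/2,h_1]$, and is positive at $h_1$. This gives the
unique root $h_{th}$, and Eq.~(\ref{flux}) gives Eq.~(\ref{angle}).
Uniform convergence also shows that any $\mu$ with
$\omega_M+\mu\ge f_M-O(\delta)$ tends to $\mu_M(h)$ as $T,b\to0$, so
that $(\mu,h)\in\mathcal C$.

At $T=0$, choose $\mu$ with $\omega_M+\mu=f_M$. By
Eq.~(\ref{surface}), every state with $|V|$ electrons and configuration
$s$ has energy at least
$f_M|\Lambda|+f_I|V\setminus\Lambda|+a|\partial\Lambda|$. For
$h<h_{th}$, comparison with the free Fermi sea forces $p\to0$. At
$h=h_{th}$, any state with $\Lambda\ne\emptyset$ lies at least $2da$
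above the trapped, fully polarized state. That state has the largest
possible moment, so the difference cannot decrease at higher field. The
remaining states have $\Lambda=\emptyset$ and cost $2h$ for each
reversed spin. This proves (i).

At $T>0$, Eq.~(\ref{surface}) is not enough, because it does not say
how domain walls interact. Divide the lattice into cubic blocks of side
$\ell=\lceil\beta^2\rceil$. Two blocks are adjacent if they touch, even
at a corner. For a finite set $X$ of $|X|$ blocks, define
\[
\Phi_X(s)=\sum_{X'\subset X}(-1)^{|X\setminus X'|}\,\Omega_{X'}(s),
\]
so that $\Omega_V=\sum_{X\subset V}\Phi_X$. This interaction is
invariant under block translations and depends only on $s$ in $X$. It
vanishes unless $X$ is connected, since $\Omega$ is additive over
pieces not linked by hopping. Only the one-block terms contain
$\epsilon_f$. With $\nu=2^d$, we claim that
\begin{equation}
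\beta|\Phi_X(s)|\le e^{-c\beta|X|}\qquad(|X|>\nu).
\label{tail}
\end{equation}

To see this, replace $\phi$ by a polynomial of degree $n$. Then
$\Phi_X$ is a sum over closed paths of at most $n$ steps which visit
every block of $X$. A stretch of $\lfloor\ell/R\rfloor$ steps meets at
most $\nu$ blocks. So the sum is empty for
\[
n=(\lceil|X|/\nu\rceil-1)\lfloor\ell/R\rfloor\ge c\ell|X|.
\]
The true $\phi$ is analytic and bounded by $C$ within a distance
$\pi T/2$ of the interval $[-1,U+1]$, which contains every spectrum
involved. By Bernstein's theorem \cite{tref}, it differs on this
interval from a polynomial of degree $n$ by at most
$C\beta e^{-cn/\beta}$. Hence
$|\Phi_X|\le2^{|X|}\ell^d|X|\,C\beta e^{-c\ell|X|/\beta}$, which gives
Eq.~(\ref{tail}) for large $\beta$. At most $C^j$ connected sets of $j$
blocks contain a given block, so these terms sum to $O(\delta)$ per
block.

Assign to a block $\alpha$ the short-range energy
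\[
u_\alpha(s)=\beta\sum_{X\ni\alpha,\ |X|\le\nu}\Phi_X(s)/|X|,
\]
and let $\tilde u_\alpha$ be the same sum without the restriction on
$|X|$. Call $\alpha$ regular, with label $\kappa=M$ or $I$, if $s$ is
identically $0$ or $1$, respectively, on all blocks within $\nu$ steps
of it. On such a block $u_\alpha$ takes a fixed value
$e_\kappa=\beta\ell^d\omega_\kappa+O(\delta)$. Put
$e_0=\min(e_M,e_I)$.

Let $Y_0$ be a finite connected component of the irregular blocks. In
each component of its complement, the blocks touching $Y_0$ form a
connected set \cite{fv}, and so share one label. Fill each component
with that label. This gives a configuration $s'$ which agrees with $s$
within $\nu$ steps of $Y_0$ and is regular outside $Y_0$. Repeat $s'$
periodically, apply Eq.~(\ref{surface}), and let first the volume and
then the period tend to infinity. Equation~(\ref{tail}) justifies both
limits, and we find
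\begin{equation}
\sum_\alpha\Big[\tilde u_\alpha(s')
-\beta\sum_{x\in\alpha}\omega_{\kappa(x)}\Big]
\ge\beta a|\partial s'|.
\label{drop}
\end{equation}
Here $\kappa(x)$ is $M$ or $I$ for $s'_x=0$ or $1$, and $|\partial s'|$
counts the broken bonds, those with unequal ends. They all lie in
$Y_0$. A regular block contributes to the left side only through sets
with $|X|>\nu$ that meet $Y_0$, and these contributions total
$O(\delta)|Y_0|$. Consequently
\begin{equation}
\sum_{\alpha\in Y_0}u_\alpha(s)\ge[e_0-O(\delta)]\,|Y_0|
+\beta a|\partial s'|.
\label{peierls}
\end{equation}
Every irregular block has a broken bond within $\nu$ steps, so also
$|\partial s'|\ge|Y_0|/(2\nu+1)^d$.

The long-range terms are handled by expansion. For $|X|>\nu$ put
$\psi_X=\beta(\max_s\Phi_X-\Phi_X)\ge0$. The subtracted constants shift
the grand potential per site by $O(\delta)$, independently of
$\epsilon_f$. Fix $s=0$ near the surface of $V$ and drop the $\psi_X$
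which touch it; this does not affect the thermodynamic limit. Now write
\[
\prod_Xe^{\psi_X}=\sum_{\mathcal X}\prod_{X\in\mathcal X}
(e^{\psi_X}-1).
\]
A contour $Y$ is a connected component of the union of the irregular
blocks and the sets in $\mathcal X$, together with the labels of the
adjoining regular blocks. The sums over $s$ and $\mathcal X$ factorize
over contours, and the partition function becomes
\begin{equation}
Z=\sum_{\{Y\}}e^{-e_M|V_M|-e_I|V_I|}\prod_Y\rho(Y).
\label{contour}
\end{equation}
The sum is over nontouching contours with matching labels, and
$|V_\kappa|$ counts the remaining blocks with label $\kappa$. The
weight $\rho(Y)\ge0$ is the sum of
$e^{-\sum_{\alpha\in Y}u_\alpha}\prod_{X\in\mathcal X}(e^{\psi_X}-1)$
over the pairs $(s,\mathcal X)$ whose only contour is $Y$.

By Eqs.~(\ref{tail}) and (\ref{peierls}), each term of $\rho(Y)$ is at
most
\[
e^{(1-e_0)|Y|}\,e^{-\beta a|\partial s|}
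\prod_{X\in\mathcal X}e^{-c\beta|X|}.
\]
The irregular blocks and the sets $X$ cover $Y$, so half of each of the
last two exponents supplies a factor $e^{-c\beta|Y|}$. We use the other
halves to perform the sums. The labels and the broken bonds determine
$s$, so the sum over $s$ is at most
$(1+e^{-\beta a/2})^{d\ell^d|Y|}\le e^{|Y|}$. This step works because
$\ell$ grows only as a power of $\beta$. The sum over $\mathcal X$ is
at most $\exp\sum_{X\subset Y}e^{-c\beta|X|/2}\le e^{|Y|}$, with $X$
connected. Finally, set $z=\beta\ell^d\epsilon_f$. Then $e_M$ and
$e_I-z$ are independent of $z$, and each term of $\rho(Y)$ depends on
$z$ only through a factor $e^{-z\vartheta}$ with
$0\le\vartheta\le|Y|$. Thus, for all $j\ge0$,
\begin{equation}
|\partial_z^j\rho(Y)|\le|Y|^je^{-(e_0+\tau)|Y|},\qquad\tau=c\beta.
\label{weights}
\end{equation}

We now use the basic theorem of Pirogov-Sinai theory \cite{zah,bk}.
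Consider a translation-invariant contour model of the form
(\ref{contour}) in $d\ge2$, with $e_M$ and $e_I-z$ constant, whose
weights obey Eq.~(\ref{weights}) with $\tau$ above a threshold that
depends only on $d$. Its free energy per block is
$\min(\tilde e_M,\tilde e_I)$, where the $\tilde e_\kappa(z)$ are
continuously differentiable, and both $\tilde e_\kappa-e_\kappa$ and
its $z$ derivative are $O(e^{-c\tau})$.

It follows that on $\mathcal C$ the exact grand potential per site is
\begin{equation}
\omega=\min(\omega_M,\omega_I)+O(\delta).
\label{omega}
\end{equation}
Moreover, $\tilde e_I-\tilde e_M$ has slope close to $1$, so it
vanishes at exactly one value $\epsilon_f=\epsilon_c(\mu,h,T,b)$, and
\begin{equation}
\frac{\partial\omega}{\partial\epsilon_f}=
\begin{cases}
1-O(\delta),&\epsilon_f<\epsilon_c,\\
O(\delta),&\epsilon_f>\epsilon_c.
\end{cases}
\label{jump}
\end{equation}
The trapped fraction therefore jumps at $\epsilon_c$. The band density
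jumps too, since changing $s$ on $j$ sites is a perturbation of rank
$j$, which changes the band population of each spin by at most $j$. The
function $\epsilon_c$ is continuous in $(\mu,h,b)$, being the unique
maximizer of the jointly continuous, concave function
$\omega-\epsilon_f/2$.

It remains to impose one electron per site, for which
$f=\max_\mu(\omega+\mu)$. For all $\mu$ we have
$\omega\le\min(\omega_M,\omega_I)$ and $\omega_I+\mu\le f_I$, so
$f\le\min(f_M,f_I)$. At the chemical potential of the free band,
$\omega_I+\mu=f_I-O(\delta)$, and Eq.~(\ref{omega}) gives the matching
lower bound. This proves Eq.~(\ref{free}), uniformly in $\epsilon_f$.
Now $f$ is concave in $\epsilon_f$ and in $h$, and the second
derivatives of $f_M$ and $f_I$ are $O(\beta)$. Difference quotients
with step $\sqrt\delta$ therefore determine
$p=\partial f/\partial\epsilon_f$ and $m=-\partial_hf$ to within
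$O(\beta\sqrt\delta)$, whenever $|h-h_{th}|\ge C\sqrt\delta$. (To cover
the endpoint, start from a slightly larger $h_1$.) After $c$ is
reduced, this is (ii).

At $T>0$ the variance of the electron number at fixed $s$ is bounded
below by a positive multiple of $|V|$. So $\omega$ is strictly concave
in $\mu$, and the maximizer $\mu^*$ is unique and continuous along a
sweep. In the threshold interval,
$\omega_M(\mu^*)+\mu^*\ge f\ge f_M-O(\delta)$, which places $(\mu^*,h)$
in $\mathcal C$. As a function of $\epsilon_f$ with $\mu^*$ held fixed,
$\omega+\mu^*$ lies below $f$ and touches it at the given $\epsilon_f$.
Hence $p$ lies between the one-sided derivatives of $\omega$. By (ii)
and Eq.~(\ref{jump}), $\epsilon_f\ge\epsilon_c$ at the lower end of the
interval and $\epsilon_f\le\epsilon_c$ at the upper end. Continuity
gives a field with $\epsilon_f=\epsilon_c$, and intermediate values of
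$p$ can occur only at such fields. This proves (iii).

To identify the two phases by their transport, let $v=i[K,x_1]$ in $V$.
For a fixed $s$ and one spin, let $\xi_n$ be the eigenvalues of
$\Xi=K_s-\mu^*\mp h$, and let $n_F$ be the Fermi function. In units
$e=\hbar=1$, the Kubo formula places the weight
\[
\frac{\pi}{|V|}\,|v_{nn'}|^2\,
\frac{n_F(\xi_n)-n_F(\xi_{n'})}{\xi_{n'}-\xi_n}
\]
at frequency $\xi_{n'}-\xi_n$. The total weight is
\[
\frac{\pi}{|V|}\int_0^\beta\Tr[vF_u(\Xi)vF_{\beta-u}(\Xi)]\,du,
\]
where $F_u(\xi)=e^{u\xi}n_F(\xi)$ satisfies $0\le F_u\le1$ and
$|F_u'|\le\beta$. By Eq.~(\ref{lip}), this weight differs from its
value for $s\equiv0$ by at most $C\beta^2\sqrt p$, and from its value
for $s\equiv1$ by at most $C\beta^2\sqrt{1-p}$. Both bounds are concave
in $p$, so they survive the thermal average over $s$.

Comparison with the completely filled band gives
$\mu^*\le-f\le3$. Since $h\le1$ and $U\ge6$, the configuration
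$s\equiv1$ has $\Xi\ge1$ and total weight $O(\delta)$. This proves the
insulating half of (iv). Below the threshold, at $b=0$, we have
$\mu^*\to\mu_M$. The weight for $s\equiv0$ is
$\pi\sum_\pm\int(\partial_1\varepsilon)^2
w(\varepsilon-\mu^*\mp h)\,dk$, which tends to the Drude weight of the
band. Also, $v$ commutes with $K$ away from the surface. In infinite
volume the second frequency moment is therefore at most
$C\beta\|[Us,v]\|_2^2/|V|\le C\beta p=O(\delta)$. Chebyshev's
inequality completes the proof of (iv).

Several features of the $\tau$-phase data have counterparts in these
results. For a single layer $|b|\propto B|\cos\theta|$, with $\theta$
measured from the normal, so Eq.~(\ref{angle}) excludes a
$1/\cos\theta$ threshold. The metal keeps its full carrier density up
to the transition, and the Shubnikov-de Haas frequency is indeed
unshifted there \cite{graf}. By Eq.~(\ref{drop}), a droplet of $n$
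sites of either phase in a layer of the other costs at least
$4a\sqrt n-n|\omega_I-\omega_M|$. Near the threshold this is a barrier
at least of order $a^2/|\omega_I-\omega_M|$, which would favor
hysteresis, although we have not treated the kinetics. At $b=0$ and
away from van Hove singularities, the Sommerfeld expansion of $f_M=f_I$
gives
\begin{equation}
h_{th}=h_0+\frac{\pi^2N_FT^2}{6(1-m_M)}+O(T^4),
\label{line}
\end{equation}
where the total density of states $N_F$ and $m_M$ are evaluated at
$h_0$. The threshold thus rises with temperature, as observed.

For an estimate, take a constant density of states with
$E_F\approx8$~meV and a threshold of 36~T \cite{brooks}. Then
$N_F=1/E_F$ and $m_M=h_0/E_F\approx0.26$. Equation~(\ref{line}) gives a
rise of $0.036$~T/K$^2$, or 7~T at 14~K, with no further parameter. The
observed transitions lie between 30 and 50~T over this temperature
range \cite{graf}. The latent heat per carrier is
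$Q_L=\pi^2T^2/3E_F$. If the sample switches at $h_{up}$ and $h_{down}$,
the heat released is, to leading order,
\begin{align*}
Q_{up}&=(1-m_M)(h_{up}-h_{th})+Q_L,\\
Q_{down}&=(1-m_M)(h_{th}-h_{down})-Q_L.
\end{align*}
Both are positive at low $T$. Heating on both sweeps therefore does not
rule out a latent heat, contrary to the inference in
Ref.~\cite{brooks}. For a lag of 1~T, the down-sweep signal should
change to cooling near 4~K.

The comparison also has clear limits. We have not evaluated $U_0$,
$b_0$, or $T_0$ for these salts. The model omits disorder, tunneling
between conformations, and interactions among band electrons, and it
does not explain the growth of the transport gap with field
\cite{graf}. Most seriously, it localizes about $3\times10^{20}$
carriers per cm$^3$, whereas Graf \emph{et al.} infer about $10^{17}$
from the magnetization. If their estimate is right, the present
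mechanism is excluded for these salts. That estimate has a strong
consequence of its own, however. By the Clausius-Clapeyron relation, a
step of $10^{17}\mu_B$~cm$^{-3}$ along a boundary spanning 20~T limits
the entropy jump, integrated over temperature, to about
$4\times10^{-4}$~meV per carrier. The entropy of the metal integrated
to 14~K is about $0.3$~meV. The insulator would then have to retain
over 99\% of the entropy of the metal.

The idea that a field favors localized spins over a Pauli metal is well
established. It yields field-induced localization in dynamical
mean-field theory \cite{lgk,cam}, and a field-induced Mott transition
has been seen in a $\kappa$-phase salt \cite{kag}. For the
Falicov-Kimball model, first-order charge-transfer transitions were
found in mean-field theory \cite{fk} and in infinite dimensions
\cite{cf}, where field effects have also been computed \cite{fz}.
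Finite-dimensional work includes small-cluster numerics \cite{far}.
Rigorous low-temperature phase diagrams have been obtained at half
filling or with the chemical potential in a gap \cite{kl,gu}.

The closest earlier work is that of Freericks, Lieb, and Ueltschi
\cite{flu}, extended by Goldbaum \cite{gold}. They proved a surface
bound like Eq.~(\ref{surface}) for nearest-neighbor hopping without
flux, from which (i) follows in that case. Reference~\cite{flu}
conjectured a first-order transition at $T>0$, with jumps in both
densities, and left it open. Our derivation of Eq.~(\ref{jump}) applies
unchanged to their spinless model: one keeps a single term in $\phi$
and replaces $f_I$ by $\epsilon_f$. It proves the conjecture in $d=2,3$
for every $\mu$ inside the band, at large $U$ and low $T$. The
positivity in Eq.~(\ref{D}) is the Berezin-Li-Yau inequality \cite{ly},
whose remainder terms have been used in the continuum by Frank, Larson,
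and Pfeiffer \cite{flp}. The Gaussian factor behind Eq.~(\ref{flux}) is
a device from the theory of magnetic spectra \cite{cor}. The new steps
here are the short route through Eq.~(\ref{pair}) to general bands and
nonzero flux, and the passage from a global surface bound to the
contour bound (\ref{weights}).

In summary, the Zeeman energy and a local repulsion suffice to turn a
metal into an insulator through a first-order transition, in two or
three dimensions and at nonzero temperature. Up to exponentially small
terms, the threshold is fixed by the free energies of the two uniform
phases. Whether the $\tau$-phase salts realize this mechanism can be
decided by experiment. It requires a magnetization step of about
$0.7\mu_B$ per carrier. Combined with the measured slope of 43~T/kbar
\cite{graf}, this step implies a relative volume expansion of about
$8\times10^{-4}$ at $B_{th}$. Dilatometry or absolute magnetometry
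across the threshold would test these predictions.

\begin{thebibliography}{99}
\bibitem{brooks} J. S. Brooks, D. Graf, E. S. Choi, L. Balicas,
K. Storr, C. H. Mielke, and G. C. Papavassiliou, Phys. Rev. B
\textbf{67}, 153104 (2003); cond-mat/0209592.
\bibitem{graf} D. Graf \emph{et al.}, Phys. Rev. B \textbf{71}, 045117
(2005). Values are quoted from cond-mat/0406560.
\bibitem{fk} L. M. Falicov and J. C. Kimball, Phys. Rev. Lett.
\textbf{22}, 997 (1969); R. Ramirez, L. M. Falicov, and J. C. Kimball,
Phys. Rev. B \textbf{2}, 3383 (1970).
\bibitem{tref} L. N. Trefethen, \emph{Approximation Theory and
Approximation Practice} (SIAM, 2013), Theorem 8.2. A function analytic
and bounded by $M$ inside the ellipse with foci $\pm1$ and semiaxis sum
$\varrho>1$ is approximated on $[-1,1]$ by a polynomial of degree $n$
to within $2M\varrho^{-n}/(\varrho-1)$.
\bibitem{fv} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of
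Lattice Systems} (Cambridge University Press, 2017), Chap.~7.
\bibitem{zah} M. Zahradn\'{\i}k, Commun. Math. Phys. \textbf{93}, 559
(1984); C. Borgs and J. Z. Imbrie, \emph{ibid.} \textbf{123}, 305
(1989).
\bibitem{bk} C. Borgs and R. Koteck\'y, J. Stat. Phys. \textbf{61}, 79
(1990).
\bibitem{lgk} L. Laloux, A. Georges, and W. Krauth, Phys. Rev. B
\textbf{50}, 3092 (1994).
\bibitem{cam} A. Camjayi, K. Haule, V. Dobrosavljevi\'c, and
G. Kotliar, Nature Phys. \textbf{4}, 932 (2008).
\bibitem{kag} F. Kagawa, T. Itou, K. Miyagawa, and K. Kanoda, Phys.
Rev. Lett. \textbf{93}, 127001 (2004).
\bibitem{cf} W. Chung and J. K. Freericks, Phys. Rev. B \textbf{57},
11955 (1998).
\bibitem{fz} J. K. Freericks and V. Zlati\'c, Phys. Rev. B
\textbf{58}, 322 (1998); Rev. Mod. Phys. \textbf{75}, 1333 (2003).
\bibitem{far} P. Farka\v{s}ovsk\'y, cond-mat/9901312.
\bibitem{kl} T. Kennedy and E. H. Lieb, Physica A \textbf{138}, 320
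(1986).
\bibitem{gu} For a review see C. Gruber and D. Ueltschi,
math-ph/0502041.
\bibitem{flu} J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun.
Math. Phys. \textbf{227}, 243 (2002); math-ph/0107003. The conjecture
is in Sec.~1.2.
\bibitem{gold} P. S. Goldbaum, J. Phys. A \textbf{36}, 2227 (2003).
\bibitem{ly} P. Li and S.-T. Yau, Commun. Math. Phys. \textbf{88}, 309
(1983).
\bibitem{flp} R. L. Frank, S. Larson, and P. Pfeiffer, \emph{Improved
semiclassical eigenvalue estimates for the Laplacian and the Landau
Hamiltonian}, preprint (2025).
\bibitem{cor} See, e.g., H. D. Cornean, Ann. Henri Poincar\'e
\textbf{11}, 973 (2010).
\end{thebibliography}
\end{document}
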